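\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\upshape(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\load}{\operatorname{load}}

\title{A note on packing monochromatic odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tyomkyn asked how many edge-disjoint monochromatic copies of a fixed graph $H$
must appear in a $c$-colouring of the edges of $K_n$. We answer this
asymptotically, for every number of colours, when $H$ is a sufficiently long odd
cycle $C_\ell$: the answer is $n^2/(2^c\ell)+o(n^2)$. With three colours, this
formula holds precisely when $\ell\geq 5$. We also answer the question, in two
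colours, for a family of graphs of every chromatic number. The proofs reduce the
dual of the fractional packing problem to a statement about one small complete
graph. The same reduction gives a short computer-free proof of the
Gruslys--Letzter theorem on monochromatic triangles.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{$c$-colouring} assigns one of $c$ colours to each edge of a
complete graph, and $H$ is a fixed graph with at least one edge and no isolated
vertices. Let $\nu_c(n,H)$ be the largest integer $t$ such that every
$c$-colouring of $K_n$ contains $t$ edge-disjoint monochromatic copies of $H$.
Different copies may have different colours. Tyomkyn \cite[Question~5.2]{Tyo}
posed the problem of determining $\nu_c(n,H)$. Gruslys and Letzter \cite{GruLet}
also raised it for two colours.

Every $c$-colouring of $K_{2^c+1}$ has a monochromatic odd cycle. Following
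Erd\H{o}s and Graham \cite{ErdGra}, let $L(c)$ be the least integer such that
there is always one of length at most $L(c)$. Clearly $L(c)\leq 2^c+1$, and Janzer
and Yip \cite{JanYip} showed that $L(c)=O(c^{3/2}2^{c/2})$. Our main result solves
Tyomkyn's problem asymptotically for all odd cycles of at least this length.

\begin{theorem}\label{T:main}
For each $c\geq 1$ and each odd $\ell\geq L(c)$, we have
$\nu_c(n,C_\ell)=\frac{n^2}{2^c\ell}+o(n^2)$.
\end{theorem}

Earlier work has concentrated on triangles in two colours, where Erd\H{o}s
conjectured that $\nu_2(n,K_3)=\frac{n^2}{12}+o(n^2)$. After progress by
Erd\H{o}s, Faudree, Gould, Jacobson and Lehel \cite{EFGJL}, Keevash and Sudakov
\cite{KeeSud} and Tyomkyn \cite{Tyo}, this was proved with computer assistance by
Gruslys and Letzter \cite{GruLet}. To our knowledge, Theorem~\ref{T:main} is new
for every $c\geq 3$. It can be read as a packing counterpart of the Bondy--Erd\H{o}s
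formula $R_c(C_\ell)=2^{c-1}(\ell-1)+1$, which Jenssen and Skokan \cite{JenSko}
proved for fixed $c$ and large odd $\ell$. Some lower bound on $\ell$ is needed:
we show in Section~\ref{S:limits} that the formula in Theorem~\ref{T:main} is false
when $\ell<L(c-1)$.

Theorem~\ref{T:main} is a special case of the next result. A \emph{homomorphism}
from $H$ to a graph $F$ is a map $V(H)\to V(F)$ that sends edges to edges. We write
$H\to F$ if one exists.

\begin{theorem}\label{T:three}
Let $H$ be a $3$-chromatic graph. Then $\nu_c(n,H)=\frac{n^2}{2^ce(H)}+o(n^2)$ in
each of the following cases.
\begin{enumerate}
\item $H\to C_\ell$ for some odd $\ell\geq L(c)$.
\item $c=2$.
\end{enumerate}
\end{theorem}

Part (ii) is not a new statement, since it follows from \cite{GruLet} and a theorem
of Yuster \cite{Yus}. We include it because our proof takes one paragraph and
needs no computation. Part (i) has the following consequence.

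\begin{cor}\label{C:threecol}
For each odd $\ell\geq 5$, we have $\nu_3(n,C_\ell)=\frac{n^2}{8\ell}+o(n^2)$.
\end{cor}

In two colours we can also treat graphs of any chromatic number, provided that
they are close to bipartite in the following sense.

\begin{theorem}\label{T:chromatic}
For each $k\geq 3$ there is an $\varepsilon>0$ with the following property. Let
$H$ be a $k$-chromatic graph whose vertices can be partitioned into independent
sets $V_1,\ldots,V_k$ with $e(V_1,V_2)\geq(1-\varepsilon)e(H)$. Then
$\nu_2(n,H)=\frac{n^2}{2(k-1)e(H)}+o(n^2)$.
\end{theorem}

This applies, for example, to $K_{t,t,a_3,\ldots,a_k}$ when $t$ is large in terms
of $a_3,\ldots,a_k$, and to any non-bipartite graph with a sufficiently long
pendant path attached.

For all cliques and odd cycles, we determine $\nu_c(n,H)$ up to a factor that does
not depend on $c$. Let $N_c(H)$ be the largest $N$ for which $K_N$ has a
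$c$-colouring in which no colour class $F$ satisfies $H\to F$, and put
$N_0(H)\coloneqq 1$. Thus $N_c(K_k)+1$ is the Ramsey number $R_c(K_k)$.

\begin{theorem}\label{T:general}
If $H$ is an odd cycle or a complete graph on at least three vertices, then
\[
\frac{n^2}{|V(H)|\,N_c(H)}-o(n^2)\leq\nu_c(n,H)\leq\frac{n^2}{2N_c(H)}.
\]
\end{theorem}

For triangles, these bounds differ by a factor of $\frac32$ for every number of
colours.

All of our lower bounds come from Theorem~\ref{T:local} below, which requires some
terminology. A \emph{charge assignment} to a $c$-coloured complete graph is a
function $\phi$ from its edges to the nonnegative reals. The \emph{load} of a
vertex is the sum of the charges of the edges incident with it. We say that $\phi$
is \emph{$H$-covered} if every monochromatic copy of $H$ has total charge at least
$e(H)$. We say that it is \emph{strongly $H$-covered} if
\begin{equation}\label{E:strong}
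\sum_{xy\in E(H)}\phi\bigl(f(x)f(y)\bigr)\geq e(H)
\end{equation}
for every homomorphism $f$ from $H$ to a colour class, injective or not.

\begin{theorem}\label{T:local}
Let $c,m\in\mathbb{Z}^+$ and $d>0$. Suppose that every strongly $H$-covered charge
assignment to a $c$-coloured $K_{m+1}$ has a vertex of load at least $d$. Then
\[
\nu_c(n,H)\geq\frac{d}{m}\cdot\frac{n^2}{2e(H)}-o(n^2).
\]
\end{theorem}

The averaging arguments of \cite{EFGJL,KeeSud,Tyo,GruLet} pass to a small complete
graph whose \emph{average} load is low. Theorem~\ref{T:local} lets us assume that
its \emph{maximum} load is low, and this is what makes sharp constants accessible
by hand.

We borrow the language of charges for dual solutions from Delcourt and Postle
\cite{DelPos}. The left side of \eqref{E:strong} is the charge of a weighted
quotient of $H$, which is a `condensation' in the sense of Bryant, Dukes, Horsley,
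Maenhaut and Montgomery \cite{BDHMM}. Granet, Horsley and Santrio \cite{GHS} test
charges against condensations in the setting of decomposition thresholds.

\section{Preliminaries}

Haxell and R\"odl \cite{HaxRod} proved that, in an $n$-vertex graph, the fractional
and integral $H$-packing numbers differ by $o(n^2)$. Applying this to each colour
class, and then applying linear programming duality, gives the following.

\begin{lemma}\label{L:dual}
A $c$-coloured $K_n$ that has at most $t$ edge-disjoint monochromatic copies of
$H$ has an $H$-covered charge assignment of total charge at most $e(H)t+o(n^2)$.
\end{lemma}

We will pass from copies to homomorphisms using a theorem of Erd\H{o}s.

\begin{theorem}[\cite{Erd}]\label{T:box}
Let $s,t\in\mathbb{Z}^+$ and $\delta>0$, and let $V$ be a sufficiently large finite
set. Every subset of $V^s$ of size at least $\delta|V|^s$ contains a product
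$W_1\times\cdots\times W_s$ with $|W_1|=\cdots=|W_s|=t$.
\end{theorem}

The next result, of Andr\'asfai, Erd\H{o}s and S\'os, is needed only for
Theorem~\ref{T:chromatic}.

\begin{theorem}[\cite{AES}]\label{T:AES}
For $k\geq3$, every $K_k$-free graph on $n$ vertices with minimum degree greater
than $\frac{3k-7}{3k-4}n$ is $(k-1)$-partite.
\end{theorem}

Our upper bounds are the standard blow-up constructions. We record them with their
short proof.

\begin{lemma}\label{L:upper}
For each $c\geq1$, we have
\[
\nu_c(n,H)\leq\frac{n^2}{2N_{c-1}(H)\,e(H)}
\quad\text{and}\quad
\nu_c(n,H)\leq\frac{n^2}{2N_c(H)}.
\]
Moreover, $N_1(H)=\chi(H)-1$, and if $H$ is not bipartite then
$N_c(H)\geq2N_{c-1}(H)$ and hence $N_c(H)\geq 2^c$.
\end{lemma}

\begin{proof}
Take a colouring of $K_N$ in which no colour class receives a homomorphism from
$H$. Split $n$ vertices as equally as possible into $N$ parts, and colour the edges
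between parts according to this colouring. At most $n^2/(2N)$ edges lie inside
parts. However these are coloured, each monochromatic copy of $H$ uses at least one
of them, which gives the second bound. If the colouring of $K_N$ uses only $c-1$
colours, give all edges inside parts the remaining colour. Then each monochromatic
copy of $H$ uses $e(H)$ of them, which gives the first bound.

The value of $N_1(H)$ is immediate. For the last claim, join two copies of an
extremal $(c-1)$-colouring by a complete bipartite graph in a new colour. Since $H$
may be disconnected, note that each old colour class is a disjoint union of two
copies of the same graph, and so maps homomorphically to that graph.
\end{proof}

\section{Reducing charge assignments}

Here we prove Theorem~\ref{T:local}. The first step replaces a charge assignment of
small total charge by one that takes boundedly many values and has no large load.

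\begin{lemma}\label{L:regular}
Let $\theta>0$ and suppose that
$\liminf_{n\to\infty}\nu_c(n,H)/n^2<\frac{\theta}{2e(H)}$. Then there are
$\eta\in(0,\theta)$ and a finite set $S$ such that, for arbitrarily large $N$, some
$c$-coloured $K_N$ has an $H$-covered charge assignment with values in $S$ and with
all loads at most $(\theta-\eta)N$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ such that $\nu_c(n,H)\leq(\theta-4\eta)\frac{n^2}{2e(H)}$ for
infinitely many $n$, and note that $\theta\geq4\eta$. For each large such $n$,
Lemma~\ref{L:dual} gives a $c$-coloured $K_n$ with an $H$-covered assignment of
total charge at most $(\theta-3\eta)\frac{n^2}{2}$. Lower every charge exceeding
$e(H)$ to $e(H)$, and then round every charge up to a multiple of $\eta$. The
result is still $H$-covered. Its values lie in a finite set $S$ that does not
depend on $n$, and its total charge is at most $(\theta-2\eta)\frac{n^2}{2}$.

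Now delete vertices one at a time. When $s$ vertices remain, delete a vertex whose
load in the remaining graph exceeds $(\theta-\eta)s$, if there is one. Suppose that
this process stops with $N$ vertices. Comparing the charge deleted with the total
charge gives
\[
(\theta-2\eta)\frac{n^2}{2}\geq(\theta-\eta)\sum_{s=N+1}^{n}s
\geq(\theta-\eta)\frac{n^2-N^2}{2}.
\]
So $(\theta-\eta)N^2\geq\eta n^2$, and $N$ tends to infinity with $n$. The
restriction of the assignment to the remaining vertices is as required.
\end{proof}

The second step is to take a lightest configuration on $m$ vertices and add one
lightly attached vertex. Minimality then forces \emph{every} vertex of the enlarged
configuration to have small load. Extremal choices of a similar kind are familiar
from weighted Tur\'an problems \cite{BonTuz,FurKun}. We make the choice among
configurations of positive density, so that Theorem~\ref{T:box} is available.

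\begin{proof}[Proof of Theorem~\ref{T:local}]
Let $\theta\coloneqq d/m$ and suppose that the conclusion fails. Let $\eta$ and $S$
be given by Lemma~\ref{L:regular}, and let $G_1,G_2,\ldots$ be coloured complete
graphs, with charge assignments as in that lemma, whose orders $n_1,n_2,\ldots$
tend to infinity.

For $s\leq m+1$, the \emph{type} of a tuple $(v_1,\ldots,v_s)$ of distinct vertices
of $G_i$ is the complete graph on $\{1,\ldots,s\}$ in which $ab$ has the colour and
the charge of $v_av_b$. There are finitely many types. For a type $Q$ of order $s$,
let $p_i(Q)$ be the number of tuples of type $Q$ in $G_i$, divided by $n_i^s$.
Passing to a subsequence, we may assume that $p_i(Q)$ converges for every $Q$. Call
$Q$ \emph{common} if the limit is positive. There is a common type of order $m$,
and deleting a vertex from a common type (and relabelling) leaves a common type.

Let $Q$ be a common type of order $m$ whose total charge is as small as possible.
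Consider a tuple $(v_1,\ldots,v_m)$ of type $Q$ in $G_i$. The loads of its vertices
sum to at most $m(\theta-\eta)n_i$. So at most $(1-\frac{\eta}{\theta})n_i$ other
vertices $y$ satisfy $\sum_{a=1}^m\phi(v_ay)\geq m\theta=d$, and at least
$\frac{\eta}{\theta}n_i-m$ other vertices satisfy $\sum_{a=1}^m\phi(v_ay)<d$. As
there are finitely many types, it follows that there is a common type $Q^+$ of
order $m+1$ that extends $Q$ and in which the new vertex $m+1$ has load less than
$d$.

Write $\phi(\cdot)$ for total charge, and take loads in $Q^+$. For each vertex $a$
of $Q^+$, the type $Q^+-a$ is common. So our choice of $Q$ gives
\[
\phi(Q^+)-\load(a)=\phi(Q^+-a)\geq\phi(Q)=\phi(Q^+)-\load(m+1).
\]
Hence every vertex of $Q^+$ has load less than $d$.

To reach a contradiction, it remains to show that $Q^+$ is strongly $H$-covered. By
Theorem~\ref{T:box}, for large $i$ there are sets
$W_1,\ldots,W_{m+1}\subseteq V(G_i)$, each of size $|V(H)|$, such that every tuple
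in $W_1\times\cdots\times W_{m+1}$ has type $Q^+$. These sets are disjoint, because
such tuples have distinct entries. Let $f$ be a homomorphism from $H$ to a colour
class of $Q^+$, and place each $x\in V(H)$ at its own vertex of $W_{f(x)}$. This
gives a monochromatic copy of $H$ in $G_i$ whose total charge is the left side of
\eqref{E:strong}. The assignment to $G_i$ is $H$-covered, so \eqref{E:strong}
holds.
\end{proof}

\section{Finding a large load}

To apply Theorem~\ref{T:local} we must find a vertex of large load. Our basic tool
is averaging over automorphisms, which is also the idea behind Yuster's comparison
of $H$-packings with clique packings \cite{Yus}.

\begin{lemma}\label{L:average}
Let $\phi$ be a strongly $H$-covered charge assignment, and let $F$ be a
monochromatic edge-transitive subgraph with $H\to F$. Then $F$ has total charge at
least $e(F)$. In particular, if $F$ is $d$-regular, then some vertex of $F$ has
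load at least $d$.
\end{lemma}

\begin{proof}
Fix a homomorphism $f$ from $H$ to $F$, and let $\pi$ be a uniformly random
automorphism of $F$. Under $\pi\circ f$, each edge of $H$ is sent to a uniformly
random edge of $F$. Taking expectations in \eqref{E:strong} shows that the average
charge of an edge of $F$ is at least $1$. If $F$ is $d$-regular, the loads of its
vertices then sum to at least $2e(F)=d|V(F)|$.
\end{proof}

Two facts about colourings will also be needed. The first gives
Corollary~\ref{C:threecol}.

\begin{lemma}\label{L:nine}
Every $3$-colouring of $K_9$ contains a monochromatic $C_3$ or $C_5$. That is,
$L(3)\leq5$.
\end{lemma}

\begin{proof}
Suppose otherwise. No colour class is bipartite, since its larger side would
contain a $K_5$ in two colours, and hence a monochromatic odd cycle of length at
most $5$. Consider a shortest odd cycle in some colour class $F$. It has no chords
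in $F$, and it has length $7$ or $9$. If it has length $9$, then $e(F)=9$.
Otherwise, call it $v_0v_1\cdots v_6$ and call the other two vertices $x$ and $y$.
Any two neighbours of $x$ on the cycle are at distance exactly $2$ along it, so $x$
has at most two such neighbours. The same holds for $y$. Thus
$e(F)\leq7+2+2+1=12$.

As $K_9$ has $36$ edges, every colour class has exactly $12$. So $xy\in E(F)$, and
we may assume that $x$ is adjacent to $v_6$ and $v_1$, and that $y$ is adjacent to
$v_{a-1}$ and $v_{a+1}$ for some $a\in\{0,1,2,3\}$, with subscripts modulo $7$. If
$a\in\{0,2\}$ then $xyv_1$ is a triangle, and if $a=3$ then $xv_6v_5v_4y$ is a
$5$-cycle. So $a=1$. Therefore $F$ has three vertices $v_3,v_4,v_5$ of degree $2$,
which induce a path. Its other six vertices have degree $3$ and induce $K_{3,3}$
minus an edge, with sides $\{v_0,x,v_2\}$ and $\{v_1,y,v_6\}$.

Let $P_i$ be the set of vertices of degree $2$ in colour $i$. Every vertex has
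total degree $8=3+3+2$, so $P_1,P_2,P_3$ partition the vertices. Each $P_i$ spans
exactly two edges of colour $i$. Colour $1$ forms $K_{3,3}$ minus an edge on
$P_2\cup P_3$. If its sides were not $P_2$ and $P_3$, then at least $2+2-1=3$ edges
of colour $1$ would lie inside $P_2$ or inside $P_3$, whereas there is room for
only two. So colour $1$ does not appear inside $P_2$ or $P_3$. By symmetry,
colours $2$ and $3$ do not appear inside $P_1$. Thus $P_1$ spans three edges of
colour $1$, a contradiction.
\end{proof}

The second fact is a minimum degree variant of the theorem of Keevash and Sudakov
\cite{KeeSudNIM} on edges that lie in no monochromatic $K_k$.

\begin{lemma}\label{L:free}
Let $k\geq3$, let $j$ be sufficiently large and let $n\coloneqq(k-1)j+1$. Suppose
that $K_n$ is coloured red and blue so that each vertex is incident with at most
$j$ edges that lie in a monochromatic $K_k$. Then there is a monochromatic
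$K_{j+1}$.
\end{lemma}

\begin{proof}
Asymptotic notation refers to $j\to\infty$ with $k$ fixed. Call an edge
\emph{free} if it lies in no monochromatic $K_k$. Each vertex is incident with at
least $(k-2)j=\frac{k-2}{k-1}(n-1)$ free edges.

Let $s\coloneqq\lfloor\frac14\log_2n\rfloor$, and take a maximal collection of
vertex-disjoint monochromatic copies of $K_s$. Let $V_R$ and $V_B$ be the sets of
vertices covered by the red and the blue copies respectively. By Ramsey's theorem,
fewer than $4^s\leq\sqrt n$ vertices are uncovered. If a vertex $v$ has at least
$k-1$ red neighbours in a red clique, then every red edge from $v$ to that clique
lies in a red $K_k$. So every vertex sends at most $(k-2)n/s=o(n)$ free red edges
to $V_R$. Likewise, every vertex sends $o(n)$ free blue edges to $V_B$.

It follows that all but $o(n^2)$ of the free edges are blue edges inside $V_R$ or
red edges inside $V_B$. The free edges of one colour form a $K_k$-free graph, so
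Tur\'an's theorem gives
\[
\frac{k-2}{k-1}\binom n2\leq\frac{k-2}{k-1}\cdot\frac{|V_R|^2+|V_B|^2}{2}+o(n^2).
\]
Since $|V_R|+|V_B|\leq n$, this forces $|V_R||V_B|=o(n^2)$. By symmetry we may
assume that $|V_B|=o(n)$. Then every vertex is incident with only $o(n)$ free red
edges, and so the graph $F$ of free blue edges has minimum degree at least
$(\frac{k-2}{k-1}-o(1))n$.

As $\frac{k-2}{k-1}>\frac{3k-7}{3k-4}$, Theorem~\ref{T:AES} shows that $F$ is
$(k-1)$-partite. By the minimum degree of $F$, each part has size at most
$(\frac1{k-1}+o(1))n$. So each part has size $(\frac1{k-1}+o(1))n$, and each vertex
is adjacent in $F$ to all but $o(n)$ of the vertices outside its own part. Suppose
that some part contains a blue edge $uv$. We can then greedily choose one vertex
from each of the other $k-2$ parts so that the chosen vertices are adjacent in $F$
to $u$, to $v$ and to each other. This gives a blue $K_k$ containing an edge of
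$F$, which is impossible. Hence every part is a red clique, and the largest has at
least $j+1$ vertices.
\end{proof}

We can now deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{T:three}]
In both cases, the upper bound follows from Lemma~\ref{L:upper} because
$N_{c-1}(H)\geq2^{c-1}$.

For (i), consider a strongly $H$-covered charge assignment to a $c$-coloured
$K_{2^c+1}$. There is a monochromatic odd cycle $F$ of length at most
$L(c)\leq\ell$, and $H\to C_\ell\to F$. By Lemma~\ref{L:average}, some vertex has
load at least $2$. So Theorem~\ref{T:local} applies with $m=2^c$ and $d=2$, and it
gives the lower bound.

For (ii), we apply Theorem~\ref{T:local} with $m=6$ and $d=3$. Suppose that a
$2$-coloured $K_7$ has a strongly $H$-covered assignment with all loads less than
$3$. Its total charge is then less than $\frac{21}{2}$. As $H\to K_3$, every
monochromatic triangle has charge at least $3$ by Lemma~\ref{L:average}. If two
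monochromatic triangles shared an edge $uv$, then the loads of $u$ and $v$ would
sum to at least $6$. So the monochromatic triangles are edge-disjoint. By Goodman's
formula \cite{Goo}, their number is
$\binom73-\frac12\sum_vr_v(6-r_v)\geq35-\frac{63}{2}$, where $r_v$ is the degree of
$v$ in the first colour. So there are at least four of them, and the total charge
is at least $12$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:chromatic}]
The upper bound follows from Lemma~\ref{L:upper} because $N_1(H)=k-1$. For the
lower bound, fix $j\geq k$ for which Lemma~\ref{L:free} holds, and let
$\varepsilon\coloneqq(j+1)^{-2}$. We apply Theorem~\ref{T:local} with $m=(k-1)j$
and $d=j$. Suppose that a $2$-coloured $K_{m+1}$ has a strongly $H$-covered
assignment $\phi$ with all loads less than $j$. In particular, all charges are less
than $j$.

Let $uv$ be an edge of a monochromatic $K_k$. Map $V_1$ to $u$, map $V_2$ to $v$,
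and map $V_3,\ldots,V_k$ to the other $k-2$ vertices of this clique. Then
\eqref{E:strong} gives $e(H)\leq e(H)\phi(uv)+\varepsilon e(H)j$, and so
\[
\phi(uv)\geq1-\varepsilon j>\frac{j}{j+1}.
\]
Hence no vertex is incident with $j+1$ edges that lie in a monochromatic $K_k$. By
Lemma~\ref{L:free} there is a monochromatic $K_{j+1}$. Since $H\to K_{j+1}$,
Lemma~\ref{L:average} gives a vertex of load at least $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
The upper bound is part of Lemma~\ref{L:upper}. Let $m\coloneqq N_c(H)$ and let $d$
be the degree of $H$, so that $2e(H)=d|V(H)|$. In any $c$-colouring of $K_{m+1}$,
some colour class receives a homomorphism from $H$. If $H=K_k$, this class contains
$K_k$. If $H=C_\ell$, it contains an odd cycle of length at most $\ell$. In either
case it contains a $d$-regular edge-transitive graph $F$ with $H\to F$. The lower
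bound now follows from Lemma~\ref{L:average} and Theorem~\ref{T:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} and Corollary~\ref{C:threecol}]
Theorem~\ref{T:main} is the case $H=C_\ell$ of Theorem~\ref{T:three}(i). The
corollary then follows from Lemma~\ref{L:nine}.
\end{proof}

\section{Limitations of the formulas}\label{S:limits}

The appearance of the Erd\H{o}s--Graham function in Theorem~\ref{T:main} is
unavoidable. The hypothesis $\ell\geq L(c)$ cannot be relaxed by more than one
colour.

\begin{lemma}\label{L:fail}
If $c\geq2$ and $\ell$ is odd with $3\leq\ell<L(c-1)$, then
$\nu_c(n,C_\ell)\leq\frac{n^2}{(2^c+2)\ell}$.
\end{lemma}

\begin{proof}
Some $(c-1)$-colouring of $K_{2^{c-1}+1}$ has no monochromatic odd cycle of length
at most $\ell$. A homomorphic image of $C_\ell$ contains such a cycle, so
$N_{c-1}(C_\ell)\geq2^{c-1}+1$. Now apply Lemma~\ref{L:upper}.
\end{proof}

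Day and Johnson \cite{DayJoh} proved that $L(c)$ is unbounded, and it is
nondecreasing by the last part of Lemma~\ref{L:upper}. So, for each fixed odd
$\ell$, the formula in Theorem~\ref{T:main} fails once $c$ is large enough. Also,
the colouring of $K_5$ by two pentagons shows that $L(2)=5$, so the formula fails
for triangles in three colours. By Theorem~\ref{T:three} and
Corollary~\ref{C:threecol}, this is its only failure with $c\leq3$.

Theorem~\ref{T:chromatic} does not extend to all $k$-chromatic graphs either. Exoo
\cite{Exo} showed that $N_2(K_5)\geq42$, so Lemma~\ref{L:upper} gives
$\nu_2(n,K_5)\leq\frac{n^2}{84}$, whereas the formula would give $\frac{n^2}{80}$.

\section{Conclusion}

We have settled Tyomkyn's problem asymptotically for long odd cycles in any number
of colours, and for two further families of graphs. The problem for general $H$
remains open. For odd cycles, Theorem~\ref{T:main} and Lemma~\ref{L:fail} decide
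whether $\nu_c(n,C_\ell)=\frac{n^2}{2^c\ell}+o(n^2)$ except when
$L(c-1)\leq\ell<L(c)$. Theorem~\ref{T:three}(ii) shows that the formula can hold in
this range, and it would be interesting to know whether it always does.

In two colours, the first graph that we cannot handle is $K_4$. Here our results
give only $\frac{n^2}{68}-o(n^2)\leq\nu_2(n,K_4)\leq\frac{n^2}{36}$. By
Theorem~\ref{T:local}, the upper bound would be asymptotically tight if every
strongly $K_4$-covered charge assignment to a $2$-coloured $K_{19}$ had a vertex of
load at least $6$.

Tyomkyn \cite[Question~5.3]{Tyo} also asked how many edge-disjoint copies of $H$
are guaranteed in a graph whose complement is $H$-free. The extremal colourings for
Theorems~\ref{T:three}(ii) and~\ref{T:chromatic} have an $H$-free colour class. So
those theorems answer this question too, with the same values, for the graphs to
which they apply.

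\end{document}
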